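\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\bd}{\partial}
\newcommand{\cov}{\widetilde}

\title{Haken cobordisms from handle decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foozwell and Rubinstein proved that any two closed Haken $3$--manifolds together bound a Haken $4$--manifold, in which both are $\pi_1$--injective. We give a short, direct proof. Starting from an arbitrary cobordism, we replace the cores of the $2$--handles and $3$--handles by two fixed manifolds, discard the $4$--handles, and glue the resulting holes together in pairs. No mapping class groups or sutured manifolds are needed.
\end{abstract}

\maketitle

\section{Introduction}

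Haken $n$--manifolds, introduced by Foozwell and Rubinstein \cite{Fooz,FR11}, are the manifolds that can be cut down to cells along a sequence of essential hypersurfaces. In \cite{FR16} the same authors showed that there is no obstruction to cobordism between Haken $3$--manifolds within this class. Our purpose is to give a simpler proof of their theorem:\\
\emph{Any two closed Haken $3$--manifolds $M$ and $M'$ together form the boundary of a connected Haken $4$--manifold, and both are $\pi_1$--injective in it. One may also take $M'$ to be empty.}

The proof is a single construction. In section~\ref{S:Haken} we show that a hierarchy can be recognised from its final cells alone. In section~\ref{S:Handles} we describe the handles of a triangulation and treat a collar of the boundary, which is the only place where the Haken hypothesis is used. In section~\ref{S:Cobordism} we alter the handles of an arbitrary cobordism so that their attaching regions become the start of a hierarchy.

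The proof in \cite{FR16} fills in torus-bundles using the lantern relation, and then surface-bundles by induction on a product of Dehn twists. It reaches general Haken manifolds through a regluing lemma from \cite{Fooz} and a theorem of Gabai \cite{Gabai} and Ni \cite{Ni}, which rests on sutured manifold theory. We use none of these results. Beyond textbook topology, we quote only Rokhlin's theorem that closed oriented $3$--manifolds bound, which gives no control over fundamental groups. Our construction is closest to the relative hyperbolization of Davis, Januszkiewicz and Weinberger \cite{DJW}, which yields aspherical cobordisms with $\pi_1$--injective boundary. We do not use their theorem, and we need no hyperbolized $4$--simplex.

\section{Acknowledgements}

Several ideas below are borrowed. Replacing simplices by aspherical manifolds, beginning with a punctured torus for each triangle, is the hyperbolization of Gromov \cite{Gromov} and Davis and Januszkiewicz \cite{DJ}. Coning off the boundary beforehand is the method of \cite{DJW}. Lim \cite{Lim} makes such replacements using an ordering of the vertices, as we do. Unwanted boundary components are glued in pairs in \cite{FR16}, and simplices of opposite orientation are paired in Gaifullin's work \cite{Gaifullin}. The description of Haken cells by a flag condition is due to Edmonds \cite{Edmonds} and to Davis and Edmonds \cite{DE}. In dimension three it is classical that a hierarchy can be checked at its last stage; see \cite{Johannson,Lackenby}.

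\section{Haken $n$--manifolds}\label{S:Haken}

We work in the PL category. As in \cite{FR16}, manifolds are orientable unless we say otherwise. We begin by recalling the definitions \cite{Fooz1,FR16}.

A (complete) \emph{boundary-pattern} on a compact $n$--manifold $W$ is a finite cover of $\bd W$ by connected $(n-1)$--manifolds, called \emph{facets}, any $i$ of which meet in an $(n-i)$--manifold or not at all. If no pattern is named, the facets are the boundary components. A \emph{hypersurface} is a two-sided, properly embedded, codimension-one submanifold $F$ transverse to the pattern. Its facets are the components of its intersections with the facets of $W$. Splitting along $F$ gives a manifold $W|F$, whose facets are the components of the preimages of $F$ and of the facets of $W$.

A \emph{small disk} is a proper map into $W$ of a disk with $j\le 3$ sides, transverse to the pattern and taking the sides into $j$ different facets. The pattern is \emph{useful} if every small disk is homotopic rel boundary to a map into $\bd W$ under which these facets pull back to the cones on the sides. A loop is \emph{inessential} if it is null-homotopic. A proper arc is \emph{inessential} if it is homotopic rel endpoints to a path in $\bd W$ that stays in one facet or crosses once from one facet to another. A hypersurface $F$ is \emph{essential} if every loop or arc in $F$ that is inessential in $W$ is inessential in $F$.

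A point is a \emph{Haken $0$--cell}, and a \emph{Haken $n$--cell} is an $n$--cell with a useful pattern whose facets are Haken $(n-1)$--cells. In particular, Haken $2$--cells have at least four sides. A \emph{hierarchy} for $W=W_0$ is a finite sequence of splittings $W_{i+1}=W_i|F_i$, ending in a disjoint union of Haken cells, in which each $W_i$ has a useful pattern and each $F_i$ is essential. A manifold is \emph{Haken} if it has a hierarchy.

Call a cell with boundary-pattern a \emph{flag cell} if any pairwise intersecting facets meet in a (non-empty) cell. Arcs, polygons with at least four sides, and products of flag cells are examples. We say that $W$ \emph{splits into flag cells} if some finite sequence of splittings along hypersurfaces turns it into a disjoint union of flag cells. Nothing is assumed here about usefulness or essentiality.

\begin{thm}\label{T:criterion}
If $W$ splits into flag cells, then $W$ is Haken and its facets are $\pi_1$--injective.
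\end{thm}

The proof takes three lemmas and one more definition. A \emph{lifted facet} is a component of the preimage of a facet in the universal cover of a component of $W$. We call $W$ \emph{flag} if, in each such cover, every finite family of pairwise intersecting lifted facets has contractible (in particular, non-empty) intersection. The empty family is allowed, so the cover itself is contractible. Flag cells are flag. The facets of a flag manifold are $\pi_1$--injective, since their lifts are simply connected.

\begin{lemma}\label{L:useful}
The boundary-pattern of a flag manifold is useful.
\end{lemma}

\begin{proof}
Lift a small disk to the universal cover. Its sides lie in pairwise intersecting lifted facets $A_1,\dots,A_j$. Choose a point in the interior of $A_1\cap\dots\cap A_j$, and join it to each corner of the disk by a path in the intersection of the two facets at that corner. The $i$th side and the adjacent paths form a loop in $A_i$, which we fill by a disk in $A_i$. Using collars, push the interior of each path and disk into the interior of the manifold in which it was chosen. The disks together give a map of the required form. It is homotopic rel boundary to the original one because the cover is contractible.
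\end{proof}

The next lemma is part of the characterisation of Haken cells in \cite{DE}. We include its short proof.

\begin{lemma}\label{L:cells}
Every flag cell is a Haken cell, and every Haken $3$--cell is a flag cell.
\end{lemma}

\begin{proof}
The facets of a flag cell are flag cells, so the first claim follows from lemma~\ref{L:useful} by induction on dimension.

Let $A$ be a facet of a Haken $3$--cell. If $A$ met another facet $B$ in two components, paths joining them in $A$ and in $B$ would bound a two-sided small disk, and usefulness would join them in $A\cap B$. So $A\cap B$ is empty or a single side of $A$. Likewise, three pairwise intersecting facets give a three-sided small disk, and so have a common point. As $A$ has at least four sides, two of its sides share at most one vertex, and no three are pairwise adjacent. Hence the common point is unique, and no four facets intersect pairwise.
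\end{proof}

\begin{lemma}\label{L:gluing}
Let $F$ be a hypersurface in $W$. If $W|F$ is flag, then $W$ is flag and $F$ is essential.
\end{lemma}

\begin{proof}
We may assume that $W$ is connected. Both copies of each component of $F$ are facets of $W|F$, and so are $\pi_1$--injective in it. The universal cover $\cov W$ is therefore a tree of spaces \cite{SW}. That is, there is a tree $\Gamma$ such that $\cov W$ is a union of universal covers $P_v$ of components of $W|F$, one for each vertex $v$, glued along universal covers $F_e$ of components of $F$, one for each edge $e$. The lifted facets of $P_v$ are the $F_e$ with $e$ incident to $v$, and the components of the sets $A\cap P_v$, where $A$ is a lifted facet of $\cov W$.

\smallskip
(a) \emph{For each such $A$, the non-empty sets $A\cap P_v$ and $A\cap F_e$ are connected, and are indexed by a subtree $\Gamma_A$.}

Form the graph whose vertices are the components of the sets $A\cap P_v$ and whose edges are the components of the sets $A\cap F_e$. It is connected because $A$ is. Its map to $\Gamma$ is locally injective, because two lifted facets of $P_v$ meet in a connected set. A locally injective map from a connected graph to a tree is injective, which proves (a).

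\smallskip
(b) \emph{If lifted facets $A$ and $B$ intersect, then $A\cap B$ meets $P_v$ and $F_e$ for every vertex $v$ and edge $e$ of $\Gamma_A\cap\Gamma_B$.}

Suppose that $A\cap B$ meets $P_v$, and let $e$ be an edge of $\Gamma_A\cap\Gamma_B$ at $v$. The lifted facets $A\cap P_v$, $B\cap P_v$ and $F_e$ intersect pairwise, so they have a common point. This point also lies in the piece at the other end of $e$. Since $\Gamma_A\cap\Gamma_B$ is connected, (b) follows.

\smallskip
Now let $A_1,\dots,A_r$ intersect pairwise, where $r\ge0$. Pairwise intersecting subtrees of a tree have a common vertex, so $\Gamma'=\bigcap\Gamma_{A_i}$ is a non-empty tree. By (a), (b) and the flag condition in the pieces, $\bigcap A_i$ meets $P_v$ and $F_e$ in a contractible set for every $v$ and $e$ in $\Gamma'$. It misses all the others. Thus $\bigcap A_i$ is a tree of contractible polyhedra glued along contractible subpolyhedra, and is contractible. So $W$ is flag.

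Finally, take a loop or arc in $F$ that is inessential in $W$, and lift it to some $F_e$. A loop lifts to a loop, which contracts in $F_e$. The ends of a lifted arc lie in lifted facets $A$ and $B$ that coincide or intersect. By (a) and (b), the sets $A\cap F_e$ and $B\cap F_e$ are connected and intersect. So the ends are joined by a path in $\bd F_e$ that stays in $A$ or crosses once from $A$ to $B$. Since $F_e$ is simply connected, the arc is inessential in $F$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:criterion}]
Apply lemma~\ref{L:gluing} to the splittings in reverse order. Every manifold in the sequence is flag and every hypersurface is essential. By lemmas~\ref{L:useful} and~\ref{L:cells}, the sequence is a hierarchy.\footnote{In \cite{Fooz1} the hypersurfaces must also have useful patterns and not be boundary-parallel. The first condition holds because a facet of a flag manifold is flag. A boundary-parallel component only splits off a product and leaves a copy of the same manifold, so it can be omitted.}
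\end{proof}

\section{Handles and collars}\label{S:Handles}

We recall the handles of a finite simplicial complex $K$ (see \cite[Chapter~6]{RS}), in coordinates that display how they meet. A \emph{chain} is a set of non-empty simplices totally ordered by the face relation $<$. Cubically subdividing the barycentric subdivision identifies $K$ with
\[
\bigl\{x\in[0,1]^K : \max_\sigma x_\sigma=1 \text{ and } \{\sigma : x_\sigma>0\}\text{ is a chain}\bigr\}.
\]
The \emph{handle} of $\sigma$ is $H_\sigma=\{x_\sigma=1\}$, and its \emph{index} is $\dim\sigma$. It is a product $C_\sigma\times D_\sigma$. The \emph{core} $C_\sigma$ records the coordinates $x_\rho$ with $\rho<\sigma$, and is the cone on $\bd\sigma$. The \emph{cocore} $D_\sigma$ records the $x_\tau$ with $\tau>\sigma$, and is the cone on the link of $\sigma$. The following facts can be read off from the coordinates.

\begin{enumerate}
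\item[(H1)] Handles have a common point exactly when their simplices form a chain, and hence exactly when they intersect pairwise. If $K$ is a PL manifold, possibly with boundary, then their intersection is a cell, namely the dual cell of a simplex of the barycentric subdivision.

\item[(H2)] A subcomplex $B$ meets $H_\sigma$ exactly when $\sigma\in B$. The intersection is then the handle of $\sigma$ in $B$.

\item[(H3)] If $\rho<\sigma$, then $H_\rho\cap H_\sigma=C_\rho\times E_{\rho\sigma}\times D_\sigma$, where $E_{\rho\sigma}$ records the coordinates strictly between $\rho$ and $\sigma$. The sets $C_\rho\times E_{\rho\sigma}$ are the handles of $\bd\sigma=\bd C_\sigma$, and the sets $E_{\rho\sigma}\times D_\sigma$ are the handles of the link of $\rho$. We take the latter as the facets of $D_\rho$. By (H1), if the link is a PL sphere, then $D_\rho$ is a flag cell.

\item[(H4)] Near any point, $K$ is a product $Z\times U$, where $Z$ records the coordinates that equal $1$ at the point and $U$ records the rest. The factor $Z$ is the boundary of an orthant, the handles are the products of its facets with $U$, and each subcomplex through the point has the form $Z\times U'$. Thus the handles are transverse to every submanifold that is a subcomplex. Also, the frontier between the handles of index $k$ and those of lower index is transverse to the handles of higher index.
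\end{enumerate}

Let $M$ be a closed Haken $3$--manifold, possibly disconnected, with a hierarchy $M_{i+1}=M_i|F_i$. Call a triangulation $L$ of $M$ \emph{adapted} if the images in $M$ of the surfaces $F_i$ are subcomplexes. Such a triangulation lifts to each $M_i$, with $F_i$ and the facets of $M_i$ as subcomplexes.

\begin{lemma}\label{L:collar}
Let $L$ be adapted. Give $M\times[0,1]$ the boundary-pattern whose facets are the components of $M\times\{0\}$ and the sets $H_\rho\times\{1\}$ for $\rho\in L$. Then $M\times[0,1]$ splits into flag cells.
\end{lemma}

\begin{proof}
Split along the products $F_i\times[0,1]$ in turn; they are hypersurfaces by (H4). Each resulting component is $P\times[0,1]$, where $P$ is a Haken $3$--cell, and hence a flag cell by lemma~\ref{L:cells}. Its facets are of three kinds:
\[
P\times\{0\},\qquad A\times[0,1],\qquad H_\rho\times\{1\},
\]
where $A$ is a facet of $P$ and $H_\rho$ is a handle of the lifted triangulation of $P$.

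Take a pairwise intersecting family of these facets. The facets $A$ that occur meet in a cell $B$, which is a subcomplex of $P$; put $B=P$ if none occurs. If no handle occurs, the intersection of the family is $B\times[0,1]$ or $B\times\{0\}$. Otherwise $P\times\{0\}$ does not occur. By (H2), each $\rho$ that occurs lies in each $A$ that occurs, and so lies in $B$. By (H1), these simplices form a chain, and their handles in $B$ meet in a cell. This cell, at level $1$, is the intersection of the family.
\end{proof}

\section{The cobordism}\label{S:Cobordism}

We use the following theorem of Rokhlin \cite{Rokhlin}, of which Rourke \cite{Rourke} gave a short elementary proof. Connectedness is arranged by taking connected sums.

\begin{thm}\label{T:Rokhlin}
Every closed oriented $3$--manifold is the oriented boundary of a compact connected oriented PL $4$--manifold.
\end{thm}

We also need a model $Y_k$ for the cores of each index $k\le3$. Let $Y_0$ be a point, $Y_1$ an arc, and $Y_2$ a torus with an open disk removed. Let $Y_3$ be the orientable interval-bundle over the closed non-orientable surface $S$ of Euler characteristic $-3$. Its boundary is the orientable double cover of $S$, which has genus four.

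\begin{lemma}\label{L:models}
If $D$ is a flag cell, then $Y_k\times D$, with the product pattern, splits into flag cells.
\end{lemma}

\begin{proof}
Products of flag cells are flag cells, so it is enough to split $Y_k$. There is nothing to do for $k\le1$. Two disjoint arcs split $Y_2$ into an octagon. A two-sided non-separating circle, followed by four disjoint arcs, splits $S$ into a $16$--gon. The preimages of these curves split $Y_3$ into the product of a $16$--gon and an arc.
\end{proof}

\begin{thm}\label{T:main}
Let $M$ be a closed oriented Haken $3$--manifold, not necessarily connected. There is a connected oriented Haken $4$--manifold $W$ with $\bd W=M$, whose facets are the components of $M$. Each of these is $\pi_1$--injective in $W$.
\end{thm}

\begin{proof}
Let $X$ be given by theorem~\ref{T:Rokhlin}, with $\bd X=M$. Triangulate $X$ so that the triangulation $L$ of $M$ is adapted. Let $K$ be the union of $X$ and a cone on $L$ with vertex $c$. Every simplex of $K$ other than $c$ has a PL sphere as its link, so its cocore is a flag cell. The handle $H_c$ is a cone on $M$. Remove a smaller open cone from it, leaving a collar $M\times[0,1]$ that meets the other handles in $M\times\{1\}$. From now on this collar takes the place of $H_c$, and the union of the handles is a copy of $X$.

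Order the vertices of $K$. This identifies any two $k$--simplices, compatibly with their faces. All cores of index $k$ are thereby identified with one standard core $C^k$.

\smallskip\noindent
\emph{Replacing the cores.}
Let $V_1$ be the union of the handles of index $0$ and $1$. It is connected because $X$ is. Identify $Y_0$ with $C^0$ and $Y_1$ with $C^1$.

Fix an identification $\bd Y_2=\bd C^2$. For each triangle $\sigma$, attach $Y_2\times D_\sigma$ to $V_1$ along $\bd Y_2\times D_\sigma$, using the attaching map of $H_\sigma$. Call the result $V_2$.

By (H3), the attaching region $\bd C^3\times D_\tau$ of a $3$--handle met the $2$--handles in four copies of $C^2\times D_\tau$. In $\bd V_2$ these have become copies of $Y_2\times D_\tau$. So the region has become $\Sigma\times D_\tau$, where $\Sigma$ is the sphere $\bd C^3$ with four disks replaced by copies of $Y_2$. This is a closed orientable surface of genus four, independent of $\tau$. Fix an identification $\bd Y_3=\Sigma$, and attach $Y_3\times D_\tau$ along $\Sigma\times D_\tau$ for each tetrahedron $\tau$. Call the result $V_3$.

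Each new piece is orientable and is attached along a connected set. Hence $V_3$ is connected, and the orientation of $V_1$ extends over it.

\smallskip\noindent
\emph{Pairing the holes.}
The boundary of $V_3$ consists of $M$ and, for each $4$--simplex $\omega$, the closed connected $3$--manifold
\[
N_\omega=\bigcup_{\rho<\omega} Y_{\dim\rho}\times E_{\rho\omega}
\]
that has replaced the attaching sphere $\bd C_\omega$. The gluings in this union depend only on the order of the vertices of $\omega$. So the order-preserving map $\omega\to\omega'$ induces a homeomorphism $N_\omega\to N_{\omega'}$, which agrees on $N_\omega\cap V_1$ with the induced map $\bd C_\omega\to\bd C_{\omega'}$.

Put $\varepsilon(\omega)=\pm1$ according to whether the order of the vertices of $\omega$ gives the orientation of $K\setminus\{c\}$ or its opposite. Looking at $N_\omega\cap V_1$, we see that the homeomorphism $N_\omega\to N_{\omega'}$ reverses the boundary orientations exactly when $\varepsilon(\omega')=-\varepsilon(\omega)$. Now $\sum\varepsilon(\omega)\,\omega$ is a simplicial cycle. Adding up the coefficients of the ordered tetrahedra in its boundary gives
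\[
0=\sum_\omega\varepsilon(\omega)\,(1-1+1-1+1)=\sum_\omega\varepsilon(\omega).
\]
We can therefore pair each positive $\omega$ with a negative $\omega'$, and glue $N_\omega$ to $N_{\omega'}$. The result is a connected oriented $4$--manifold $W$ with $\bd W=M$.

\smallskip\noindent
\emph{The hierarchy.}
Split $W$ along the images of the $N_\omega$, to recover $V_3$. Then split along the attaching regions $\bd Y_k\times D_\sigma$, first for $k=3$, then for $k=2$, and then for $k=1$. These regions are two-sided and properly embedded at the stage when they are used. They are transverse to the earlier cuts by (H4). Indeed, $\bd Y_k$ is collared in $Y_k$ just as $\bd C^k$ is in $C^k$, so the pieces meet locally exactly as the handles did.

We are left with the separate pieces. Consider the piece $Y_k\times D_\rho$, where $\rho\ne c$. Its own attaching region contributes the components of $\bd Y_k\times D_\rho$ as facets. By (H3), each $\sigma>\rho$ contributes the single facet $Y_k\times(E_{\rho\sigma}\times D_\sigma)$, and there are no others. So this piece is the product of $Y_k$ and the flag cell $D_\rho$, and lemma~\ref{L:models} applies. For the same reason, the facets of the collar are the components of $M\times\{0\}$ and the handles of the link $L$ of $c$ in $M\times\{1\}$, so lemma~\ref{L:collar} applies.

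Thus $W$ splits into flag cells, and theorem~\ref{T:criterion} completes the proof.
\end{proof}

Applying theorem~\ref{T:main} to a disjoint union gives the theorem of Foozwell and Rubinstein.

\begin{cor}
Any two closed Haken $3$--manifolds $M$ and $M'$ form the boundary of a connected Haken $4$--manifold with boundary-pattern $\{M,M'\}$. Any one closed Haken $3$--manifold $M$ is the boundary of a Haken $4$--manifold with boundary-pattern $\{M\}$. In both cases the boundary components are $\pi_1$--injective.
\end{cor}

\section{Some questions}

Theorem~\ref{T:criterion} holds in every dimension, whereas the models $Y_k$ and the count of signs were chosen for dimension four.

\begin{question}
For $n>3$, does every null-cobordant closed Haken $n$--manifold bound a Haken $(n+1)$--manifold? The aspherical simplices of \cite{Lim} are natural candidates for the further models.
\end{question}

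\begin{question}
Our manifold $W$ grows with the triangulation of $X$. Given a closed Haken $3$--manifold $M$, what is the least Euler characteristic of a Haken $4$--manifold that it bounds?
\end{question}

\end{document}
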